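\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}
\title[The Beukers--Delaygue supercongruences]
{A short proof of the supercongruences of Beukers and Delaygue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beukers and Delaygue found a congruence modulo $p^2$ between Dwork's unit root
and the truncated hypergeometric series with $d\ge2$ upper parameters $1/2$ and
all lower parameters $1$. We derive it from the binomial theorem and Pascal's
rule. The argument works at both points $1$ and $-1$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is an odd prime and $d\ge2$ is an integer. We are concerned with
the polynomials
$$F_{p^s}(z)=\sum_{r=0}^{p^s-1}\left(\frac{(1/2)_r}{r!}\right)^dz^r,
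\qquad s\ge0,$$
in which $(x)_r=x(x+1)\cdots(x+r-1)$. Suppose that $\epsilon=\pm1$ and that
$F_p(\epsilon)$ is a unit in $\Z_p$. Dwork \cite{Dwork} showed that every
$F_{p^s}(\epsilon)$ is then a unit and that the $p$-adic limit
$$f(\epsilon)=\lim_{s\to\infty}\frac{F_{p^s}(\epsilon)}{F_{p^{s-1}}(\epsilon)}$$
exists. This limit is called the {\it unit root}. We need Dwork's result only
in order to define it.

Dwork's congruences give $f(\epsilon)\equiv F_p(\epsilon)\pmod p$. The main
theorem of Beukers and Delaygue \cite[Theorem 1.1]{BD} gains a factor $p$.

\begin{theorem}\label{main}
Put $\epsilon_p=(-1)^{d(p-1)/2}$. If $F_p(\epsilon_p)$ is a unit in $\Z_p$, then
$$F_p(\epsilon_p)\equiv f(\epsilon_p)\pmod{p^2}.$$
\end{theorem}

The purpose of this note is to give a simpler proof. It also yields the
following statement, which is Conjecture 1.2 in the preprint version
of \cite{BD}.

\begin{corollary}\label{both}
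For either sign $\epsilon=\pm1$, if $F_p(\epsilon)$ is a unit in $\Z_p$, then
$F_p(\epsilon)\equiv f(\epsilon)\pmod{p^2}$.
\end{corollary}

For small $d$ there are earlier supercongruences that compare $F_p(1)$ with a
Legendre symbol or a coefficient of a modular form. Examples are those of
Mortenson \cite{Mor} for $d=2$, Kilbourn \cite{Kil} for $d=4$, and Osburn,
Straub and Zudilin \cite{OSZ} for $d=6$. More recently Allen, Grove, Long and Tu
\cite[Section 5]{AGLT} have studied the comparison with the unit root modulo
$p^2$ for other parameters. Beukers and Vlasenko \cite{BV} conjectured
congruences modulo $p^{2s}$ in which $z\mapsto z^p$ is replaced by an excellent
Frobenius lift, and a proof is given in the preprint \cite{PM}. We use none of
these results, and we do not consider moduli higher than $p^2$.

The proof in \cite{BD} determines $(1/2)_r/r!$ modulo $p^2$ by means of
Babbage's congruence. The outcome involves an alternating harmonic sum and the
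Fermat quotient of $4$. These are then made to cancel with the help of a
reflection of the summation index and a congruence of Eisenstein. From that
proof we keep two ideas: cutting the sum into blocks of length $p$, and
reflecting the index within a block. The simplification is that the error term
need not be evaluated at all. We read it off from a polynomial that is visibly
reciprocal, and reciprocity is all that the cancellation requires. Both
classical congruences drop out, and so do the harmonic sums and the Fermat
quotient.

The whole proof is in Section \ref{proofs}. In Section \ref{symmetry} we comment
on the role of the reflection and extend the result to parameters other
than $1/2$.

\section{Proofs}\label{proofs}
Recall that $\binom ak\in\Z_p$ whenever $a\in\Z_p$. Thus the binomial series
$(1+g)^a=\sum_{k\ge0}\binom ak g^k$ lies in $\Z_p[[x]]$ for every
$g\in x\Z_p[[x]]$, and it obeys the usual rules for powers. We set
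$\binom a{-1}=0$.

\begin{lemma}\label{block}
Let $a\in\Z_p$, let $m$ be an integer with $0\le m<p$, and let $\eta=\pm1$
satisfy $\eta^m=1$. For $n\ge0$ put
$$S_n=\sum_{t=0}^{p-1}\eta^t\binom{pa+m}{pn+t}^d.$$
Then $S_n\equiv\binom an^dS_0\pmod{p^2}$.
\end{lemma}

We begin as in the classical generating function proof of Lucas' theorem
\cite{Fine}, but keep one more term. Beukers uses such an expansion for the
central binomial series in \cite[Section 2]{Beu}. For integers $a\ge0$, an
explicit form of (\ref{lucas}) in terms of harmonic numbers is given by Rowland
\cite[Theorem 4]{Row}.

\begin{proof}
Write $(1+x)^p=1+x^p+pD(x)$ with $D\in x\Z[x]$. Raise this to the power $a$,
expand in powers of $pD(x)/(1+x^p)$, and multiply by $(1+x)^m$. We obtain
$$(1+x)^{pa+m}\equiv(1+x)^m(1+x^p)^a+pE(x)(1+x^p)^{a-1}\pmod{p^2},$$
where $E(x)=a(1+x)^mD(x)=\sum_je_jx^j$. Since $x^pD(1/x)=D(x)$, we have
$x^{p+m}E(1/x)=E(x)$. Hence $e_j=0$ for $j\ge2p$, and $e_{p+t}=e_{m-t}$ for
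$0\le t\le m$. For $0\le t<p$, comparison of the coefficients of $x^{pn+t}$
now gives
\begin{equation}\label{lucas}
\binom{pa+m}{pn+t}\equiv\binom an\binom mt+p\,(ue_t+ve_{p+t})\pmod{p^2},
\end{equation}
with $u=\binom{a-1}n$ and $v=\binom{a-1}{n-1}$.

Take the $d$-th power of (\ref{lucas}). If $t>m$ it vanishes modulo $p^2$,
because $\binom mt=0$ and $d\ge2$. Writing $w_t=\eta^t\binom mt^{d-1}$, we
therefore find
$$S_n\equiv\binom an^d\sum_{t=0}^mw_t\binom mt
+pd\binom an^{d-1}\sum_{t=0}^mw_t\,(ue_t+ve_{m-t})\pmod{p^2}.$$
As $\eta^m=1$ we have $w_{m-t}=w_t$, so $e_{m-t}$ may be replaced by $e_t$ in
the last sum. Pascal's rule says that $u+v=\binom an$, and so
$$S_n\equiv\binom an^d\sum_{t=0}^mw_t\left(\binom mt+pd\,e_t\right)\pmod{p^2}.$$
The sum on the right does not depend on $n$, and the case $n=0$ shows that it is
$S_0$ modulo $p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
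Take $a=-1/2$ and $m=(p-1)/2$, so that $pa+m=-1/2$ as well. Put
$\epsilon=\epsilon_p$ and $\eta=(-1)^d\epsilon$. Then
$\eta^m=(-1)^{dm(m+1)}=1$. From $(1/2)_r/r!=(-1)^r\binom{-1/2}r$ we get
$$F_{p^s}(\epsilon)=\sum_{r=0}^{p^s-1}\eta^r\binom{-1/2}r^d,$$
and in particular $F_p(\epsilon)=S_0$. Write $r=pn+t$ with $0\le t<p$, and note
that $\eta^{pn}=\eta^n$. For every $s\ge1$, Lemma \ref{block} gives
$$F_{p^s}(\epsilon)=\sum_{n=0}^{p^{s-1}-1}\eta^nS_n
\equiv F_{p^{s-1}}(\epsilon)\,F_p(\epsilon)\pmod{p^2}.$$
Divide by the unit $F_{p^{s-1}}(\epsilon)$ and let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{both}]
Again let $m=(p-1)/2$ and $\eta=(-1)^d\epsilon$. The preceding proof applies to
any sign $\epsilon$ for which $\eta^m=1$. If $\eta^m=-1$, the sum
$\sum_{t=0}^m\eta^t\binom mt^d$ changes sign under $t\mapsto m-t$, so it is
zero. By (\ref{lucas}) with $n=0$ this sum is $F_p(\epsilon)$ modulo $p$. Hence
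$F_p(\epsilon)$ is not a unit, and there is nothing to prove.
\end{proof}

The vanishing modulo $p$ just used was observed in \cite[Corollary 2.4]{BD}.
The case $\epsilon=-1$, $p\equiv1\pmod4$, which that preprint leaves open,
needs no new idea: the computation there also depends on the sign only through
the condition $\eta^m=1$.

\section{The underlying symmetry}\label{symmetry}
To see what the reflection achieves, keep $a=-1/2$ and $m=(p-1)/2$, but treat
$z$ as a variable. Now $v=-2n\binom an$, and for $0\le t\le m$ we have
$$ue_t+ve_{p+t}=\binom an\bigl(e_t+2n(e_t-e_{m-t})\bigr).$$
Summing the $d$-th powers of (\ref{lucas}) as before, we arrive at
$$F_{p^s}(z)\equiv F_p(z)F_{p^{s-1}}(z^p)
+2pd\,R\bigl((-1)^dz\bigr)\,z^pF'_{p^{s-1}}(z^p)\pmod{p^2},$$
where
$$R(y)=\sum_{t=0}^m\binom mt^{d-1}(e_t-e_{m-t})\,y^t.$$
Whatever the values of the $e_t$, this polynomial satisfies $y^mR(1/y)=-R(y)$.
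So it vanishes at $y=1$, and also at $y=-1$ when $m$ is even. In
\cite[Section 3]{BD} the corresponding anti-symmetry is traced to the
logarithmic solution of the hypergeometric equation modulo $p$. Here it is
inherited from the symmetry of Pascal's triangle.

The number $-1/2$ entered only as a solution of $pa+m=a$. Other solutions give
further supercongruences.

\begin{corollary}
Let $0<\alpha<1$ be a rational number whose denominator divides $p-1$, and put
$$A_s=\sum_{r=0}^{p^s-1}(-1)^{dr}\left(\frac{(\alpha)_r}{r!}\right)^d.$$
Then $A_s\equiv A_1A_{s-1}\pmod{p^2}$ for all $s\ge1$.
\end{corollary}

\begin{proof}
The $r$-th term of $A_s$ is $\binom{-\alpha}r^d$. Apply Lemma \ref{block} with
$a=-\alpha$, $m=(p-1)\alpha$ and $\eta=1$, for which $pa+m=a$ and $S_0=A_1$.
Then sum over $0\le n<p^{s-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLT}
M.~Allen, B.~Grove, L.~Long and F.-T.~Tu,
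\emph{The explicit hypergeometric-modularity method I},
Adv. Math. \textbf{478} (2025), 110411.

\bibitem{Beu}
F.~Beukers, \emph{Supercongruences using modular forms}, arXiv:2403.03301.

\bibitem{BD}
F.~Beukers and E.~Delaygue, \emph{Some supercongruences of arbitrary length},
Indag. Math. \textbf{33} (2022), 946--955. All our references are to the
preprint version, arXiv:1805.02467 (2018).

\bibitem{BV}
F.~Beukers and M.~Vlasenko, \emph{Dwork crystals III: from excellent Frobenius
lifts towards supercongruences}, arXiv:2105.14841.

\bibitem{Dwork}
B.~Dwork, \emph{$p$-adic cycles},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{37} (1969), 27--115.

\bibitem{Fine}
N.~J.~Fine, \emph{Binomial coefficients modulo a prime},
Amer. Math. Monthly \textbf{54} (1947), 589--592.

\bibitem{Kil}
T.~Kilbourn, \emph{An extension of the Ap\'ery number supercongruence},
Acta Arith. \textbf{123} (2006), 335--348.

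\bibitem{Mor}
E.~Mortenson, \emph{A supercongruence conjecture of Rodriguez-Villegas for a
certain truncated hypergeometric function},
J. Number Theory \textbf{99} (2003), 139--147.

\bibitem{OSZ}
R.~Osburn, A.~Straub and W.~Zudilin,
\emph{A modular supercongruence for ${}_6F_5$: an Ap\'ery-like story},
Ann. Inst. Fourier \textbf{68} (2018), 1987--2004.

\bibitem{PM}
S.~Pineda Montoya, \emph{Quadratic supercongruences for total-degree truncations
of factorial-ratio series}, arXiv:2612.14385.

\bibitem{Row}
E.~Rowland, \emph{Lucas' theorem modulo $p^2$}, arXiv:2006.11701.

\end{thebibliography}

\end{document}
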